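\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}

\newcommand{\CB}{\mathrm{CB}}
\newcommand{\MCB}{\mathrm{MCB}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Plane configurations by way of hyperplanes]{A short proof of the
Cayley--Bacharach theorem for plane configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

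\begin{abstract}
We give a short, self-contained proof of the theorem of Levinson and Ullery that
a small set of points with the Cayley--Bacharach property lies on a union of
linear spaces of small total dimension, including their bounds on the number of
spaces. The proof treats all degrees and dimensions at once, so it also gives
their conjecture, which Dao and Suresh-Babu recently deduced from Kneser's theorem
for products of codes.

Our only geometric input is the dimension formula for linear spans. As a result,
the theorem holds for simple matroids as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite set $\Gamma\subset\PP^n$ \textbf{is $\CB(r)$}, or satisfies the
\textbf{Cayley--Bacharach condition in degree $r$}, if for each $p\in\Gamma$,
every form of degree $r$ that vanishes on $\Gamma\setminus\{p\}$ also vanishes at
$p$. The classical examples are transverse intersections of two plane curves; the
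history is told in \cite{EGH}.

The condition also governs the fibers of rational maps to projective space, and
in the study of degrees of irrationality one wants to know that a small $\CB(r)$
set is in special linear position. Bastianelli, Cortini and De Poi
\cite[Lemma 2.4]{BCD} showed that such a set is collinear if it has at most
$2r+1$ points. To describe larger sets, Levinson and Ullery introduced
\textbf{plane configurations}. These are unions $\cP=P_1\cup\dots\cup P_k$ of
distinct linear spaces of positive dimension. The \textbf{dimension} of $\cP$ is
$\sum\dim P_i$, and its \textbf{length} $\ell(\cP)$ is $k$.

\begin{conjecture}[{\cite[Conjecture 1.2]{LU}}]\label{conj}
A $\CB(r)$ set of at most $(d+1)r+1$ points is contained in a plane configuration
$\cP$ of dimension at most $d$.
\end{conjecture}

They proved the following by induction and a case analysis.

\begin{theorem}[{\cite[Theorem 1.3]{LU}}]\label{thm:LU}
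Conjecture \ref{conj} is true
\begin{itemize}
\item[(i)] when $r\le2$, with $\cP$ a single linear space;
\item[(ii)] when $d\le3$, with $\ell(\cP)\le2$ if also $r\le4$;
\item[(iii)] when $(d,r)=(4,3)$, with $\ell(\cP)\le2$.
\end{itemize}
\end{theorem}

Picoco \cite{Pic} obtained further cases with $d=4$. Li and Liu \cite{LL} bounded
the span of a minimal $\CB(r)$ set, and Dao and Suresh-Babu
\cite[Corollary 3.23]{DS} then proved the whole conjecture. The latter authors
view the forms of degree $r$ as a subspace of the algebra of functions on
$\Gamma$, split $\Gamma$ by the idempotents of the stabilizer of this subspace,
and estimate the Hilbert function one degree at a time. In both \cite{LL} and
\cite{DS} the main step is the Kneser theorem of Mirandola and Z\'emor
\cite[Theorem 3.3]{MZ}. That theorem is proved by an $e$-transform induction,
followed by a pigeonhole argument on subalgebras over an infinite field. Its
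essential case also follows from the splitting theorem of Lovitz and Petrov
\cite{LP}, which is proved by ear decompositions.

We give a direct argument that needs no algebras, Hilbert functions or induction
on $r$ and $d$. It invokes the Cayley--Bacharach condition once, for a union of
$r$ hyperplanes. Here is what it proves.

\begin{theorem}\label{thm:main}
Let $r\ge1$ and $d\ge0$. If $\Gamma\subset\PP^n$ is $\CB(r)$ and
$|\Gamma|\le(d+1)r+1$, then $\Gamma$ is contained in a plane configuration $\cP$
of dimension at most $d$. One can arrange that $\ell(\cP)\le1$ if $r=1$, and that
\begin{equation}\label{eq:length}
\ell(\cP)\le\frac{(r-2)d+2r+2}{r+2}\qquad\text{if } r\ge2.
\end{equation}
\end{theorem}

This contains all of Theorem \ref{thm:LU}. The idea is to charge $re+1$ for a set
of points spanning an $e$-plane, and to partition $\Gamma$ as cheaply as possible.
If some point $p$ is left in a part by itself, we sort the other parts into $r$
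hyperplanes that miss $p$, which $\CB(r)$ forbids. The spans of the parts
therefore form a plane configuration, and counting points bounds its dimension.

\begin{remark}\label{rem:credit}
For points in $\PP^n$ our contribution is the proof. The inequality
\eqref{eq:sum}, from which we read off Theorem \ref{thm:main}, is
\cite[Theorem 3.22]{DS}, obtained there for a partition defined in a different
way.

The ingredients of the proof have classical sources. Eisenbud and Koh \cite{EK}
used Edmonds' matroid partition theorem \cite{Edm} to separate a point from a
finite set by hyperplanes, and Nagel and Trok \cite{NT} used matroid partitions in
the same spirit for fat points. Lemma \ref{lem:sort} is a variant of Edmonds'
theorem, and we prove it by the shrinking method of Rado \cite{Rad} and Welsh
\cite{Wel}. Minimizing a submodular cost over partitions is known as Dilworth
truncation \cite[Chapter 48]{Sch}. What we add is to sort the parts of a cheapest
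partition, in place of individual points. None of these references is needed to
follow the proof.
\end{remark}

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:examples} contains
two examples that the proof does not depend on. The proof itself occupies
Sections \ref{sec:key} and \ref{sec:proof}. In Section \ref{sec:further} we turn
to two questions raised in \cite{LU}, on lengths and on matroids.

\section{Preliminaries}\label{sec:prelim}

The ground field is arbitrary, and all points are rational over it. We write
$[m]=\{1,\dots,m\}$. For $S\subseteq\PP^n$ we put $\delta(S)=\dim\spn(S)$, with
$\delta(\emptyset)=-1$.

The statements in \cite{LU} say ``dimension $d$'' where ours say ``at most $d$''.
If $n\ge d$ the two are equivalent, since a largest plane of $\cP$ can be enlarged
until $\cP$ has dimension exactly $d$. If $n<d$, then $\PP^n$ is itself a single
plane of dimension less than $d$, and there is nothing to prove.

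\begin{definition}
A function $f$ on the subsets of a set is \textbf{submodular} if
\[
f(X\cup Y)+f(X\cap Y)\le f(X)+f(Y)\qquad\text{for all } X,Y.
\]
\end{definition}

\subsection{Basic facts}
The function $\delta$ is submodular, by the dimension formula for two linear
spaces and the inclusion $\spn(S\cap T)\subseteq\spn(S)\cap\spn(T)$. In particular
$\delta(S\cup T)\le\delta(S)+\delta(T)+1$, and so for all $t\ge0$,
\begin{equation}\label{eq:span}
\delta(S_1\cup\dots\cup S_t)\le\delta(S_1)+\dots+\delta(S_t)+t-1.
\end{equation}

Sums of submodular functions are submodular. For any fixed sets $K_i$, finite in
number, the function $X\mapsto-\#\{i:K_i\subseteq X\}$ is submodular. Indeed, a
set contained in one of $X,Y$ is contained in $X\cup Y$, and a set contained in
both is also contained in $X\cap Y$.

\section{Examples}\label{sec:examples}

The first example shows why we group the points before sorting them into
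hyperplanes.

\begin{example}[A line and a point]
Let $\Gamma$ consist of $2r+1$ points on a line $L$ and one point $p\notin L$. The
points of $L$ cannot be divided into $r$ linearly independent sets, so Edmonds'
theorem, applied to the individual points, does not separate $p$ from them. Yet
one hyperplane through $L$ does so. The points of $L$ should be handled as a
single object. We will charge $r+1$ for that object, which is the number of
conditions that $L$ imposes on forms of degree $r$.
\end{example}

The second, a variant of an example in \cite[Section 3]{LU}, gives a lower bound
on the length.

\begin{example}[Independent lines]\label{ex:lines}
Take $k$ lines spanning $\PP^{2k-1}$, and let $\Gamma$ consist of $r+2$ points on
each. A form of degree $r$ with $r+1$ zeros on a line vanishes on that line, so
$\Gamma$ is $\CB(r)$. By \eqref{eq:span}, a plane configuration of dimension at
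most $d$ that contains $\Gamma$ has length at least $2k-d$.
\end{example}

\section{Key lemma}\label{sec:key}

The following lemma does the sorting.

\begin{lemma}\label{lem:sort}
Let $r\ge1$, and let $f$ be an integer-valued submodular function on the subsets
of $[m]$, with $f(\emptyset)=0$ and $f(I)\ge|I|/r$ for all $I$. Then $[m]$ is a
disjoint union of sets $I_1,\dots,I_r$, possibly empty, such that
$f(I_1)+\dots+f(I_r)\ge m$.
\end{lemma}

\begin{proof}
For a subset $X$ of the grid $[m]\times[r]$, let $X_c=\{i:(i,c)\in X\}$ be its
$c$th column, and put $g(X)=f(X_1)+\dots+f(X_r)$. Then $g$ is submodular and
$g(X)\ge|X|/r$. Hence the rows $K_i=\{i\}\times[r]$ satisfy
\begin{equation}\label{eq:rows}
g(X)\ge\#\{i:K_i\subseteq X\}\qquad\text{for all } X.
\end{equation}
We shrink $K_1,\dots,K_m$ in turn to single elements, keeping \eqref{eq:rows}
true.

To shrink $K_j$, consider
\[
s(X)=g(X)-\#\{i\ne j:K_i\subseteq X\}.
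\]
This function is submodular and nonnegative, so $s(X)=s(Y)=0$ implies
$s(X\cup Y)=0$. As $s(\emptyset)=0$, the union $Z$ of all sets on which $s$
vanishes has $s(Z)=0$. By \eqref{eq:rows}, $Z$ does not contain $K_j$. Choose
$x\in K_j\setminus Z$. Every set $X$ containing $x$ has $s(X)\ne0$, and so
$s(X)\ge1$. Thus \eqref{eq:rows} still holds when $K_j$ is replaced by $\{x\}$.

At the end, $X=K_1\cup\dots\cup K_m$ has exactly one element in each row, and
$g(X)\ge m$ by \eqref{eq:rows}. Take $I_c=X_c$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

\subsection{A cheapest partition}

\begin{proposition}\label{prop:partition}
Let $r\ge1$ and let $\Gamma$ be $\CB(r)$. Then $\Gamma$ has a partition in which
every part $S$ satisfies $\delta(S)\ge1$ and $|S|\ge r\delta(S)+2$.
\end{proposition}

\begin{proof}
Define the \emph{cost} of a nonempty set $S$ to be $r\delta(S)+1$, so that a
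single point costs $1$. Among the partitions of $\Gamma$ of least total cost,
choose one with the most parts. A part $S$ with at least two points has
$\delta(S)\ge1$. It also has $|S|>r\delta(S)+1$, since otherwise we could break it
into single points without raising the cost. It remains to show that no part is a
single point.

Suppose that the parts are $\{p\},S_1,\dots,S_m$. For $I\subseteq[m]$, put
$S_I=\bigcup_{i\in I}S_i$ and
\[
f(I)=\delta(\{p\}\cup S_I)-\sum_{i\in I}\delta(S_i).
\]
Then $f(\emptyset)=0$, and $f$ is submodular because $\delta$ is submodular and
the sum is additive in $I$. Merging $\{p\}$ with the parts indexed by $I$ cannot
lower the cost, so
\[
r\,\delta(\{p\}\cup S_I)+1\ \ge\ 1+\sum_{i\in I}\bigl(r\delta(S_i)+1\bigr).
\]
This says exactly that $f(I)\ge|I|/r$. Lemma \ref{lem:sort} now gives
$[m]=I_1\sqcup\dots\sqcup I_r$ with $\sum_c f(I_c)\ge\sum_c|I_c|$.

On the other hand, $\delta(S_I)\le\sum_{i\in I}\delta(S_i)+|I|-1$ by
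\eqref{eq:span}. So $f(I)\le|I|$ for every $I$, and the inequality is strict if
$p\in\spn(S_I)$. It follows that $p\notin\spn(S_{I_c})$ for every $c$. For each
$c$, choose a linear form that vanishes on $S_{I_c}$ but not at $p$. The product
of these $r$ forms vanishes on $\Gamma\setminus\{p\}$ but not at $p$, contrary to
$\CB(r)$.
\end{proof}

\subsection{Dimension and length}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\Gamma$ is nonempty. Let $S_1,\dots,S_k$ be the parts given by
Proposition \ref{prop:partition}, and put $d_i=\delta(S_i)\ge1$ and $D=\sum d_i$.
Then
\begin{equation}\label{eq:sum}
rD+2k\le|\Gamma|.
\end{equation}
Since $k\ge1$ and $|\Gamma|\le(d+1)r+1$, we get $D\le d$. So the spans of the
$S_i$ form a plane configuration of dimension at most $d$ containing $\Gamma$.

To shorten it, replace $t=\min(k,d-D+1)$ of these $k$ spaces by their common span.
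By \eqref{eq:span}, the resulting configuration $\cP$ has dimension at most
$D+t-1\le d$, and
\[
\ell(\cP)\le k-t+1=\max(1,\,D+k-d).
\]
If $r=1$, then \eqref{eq:sum} gives $D+k-d\le2-k\le1$. If $r\ge2$, then
$(r-2)(D-k)\ge0$, and therefore
\[
(r+2)(D+k)\le2(rD+2k)\le2(d+1)r+2.
\]
Thus $D+k-d$ is at most the right side of \eqref{eq:length}. That side is also at
least $1$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LU}]
If $r=0$ then $|\Gamma|\le1$, and $\Gamma$ is empty because a single point is not
$\CB(0)$. For $r\ge1$, apply Theorem \ref{thm:main}. Only the lengths for
$r=2,3,4$ remain to be checked, and in these cases \eqref{eq:length} reads
\[
\ell(\cP)\le\frac32,\qquad \ell(\cP)\le\frac{d+8}{5},\qquad
\ell(\cP)\le\frac{d+5}{3},
\]
respectively. So one linear space suffices when $r=2$. Two suffice when $r=3$ and
$d\le6$, and when $r=4$ and $d\le3$.
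\end{proof}

\section{Further considerations}\label{sec:further}

\subsection{The length}
Levinson and Ullery ask how short the configuration can be made
\cite[Question 7.1]{LU}. Let $r\ge2$, $d\ge1$ and $q=((d+1)r+1)/(r+2)$. The bound
\eqref{eq:length} says that length $\lfloor2q\rfloor-d$ always suffices. Example
\ref{ex:lines} with $k=\lfloor q\rfloor$ requires length at least
$2\lfloor q\rfloor-d$. The worst case over all $n$ is therefore determined to
within one, and exactly when $q$ is an integer.

\subsection{Matroids}
Following \cite{LU}, a matroid on a finite set $E$ is $\MCB(r)$ if no union of $r$
flats, not necessarily distinct, omits exactly one element of $E$. In
\cite[Question 7.6]{LU} it is asked whether Conjecture \ref{conj} extends to such
matroids. It does, in the following form.

\begin{corollary}\label{cor:matroid}
Let $r\ge1$, and let $M$ be a simple $\MCB(r)$ matroid on a set $E$ with
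$|E|\le(d+1)r+1$. Then $E$ is a union of flats $F_1,\dots,F_\ell$ of rank at least
two such that $\sum(\operatorname{rank}F_i-1)\le d$, with $\ell$ bounded as in
Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
In Section \ref{sec:proof}, read closure for span and $\operatorname{rank}-1$ for
$\delta$. This function is submodular and equals $-1$ on the empty set. Since $M$
is simple, it is $0$ on single elements and positive on larger sets. At the end of
the proof of Proposition \ref{prop:partition}, the closures of
$S_{I_1},\dots,S_{I_r}$ have union $E\setminus\{p\}$, contrary to $\MCB(r)$.
Nothing else changes.
\end{proof}

Here $E$ itself counts as a flat, just as $\spn(\Gamma)$ is an admissible plane in
Conjecture \ref{conj}. Park \cite[Section 2]{Par} reports a negative answer to the
question, but the argument there considers only covers by proper flats. The paving
matroids it uses have rank at most $d+1$, so they satisfy the conclusion of
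Corollary \ref{cor:matroid} with the single flat $E$.

The algebraic method gives information that ours does not. It bounds the Hilbert
function of $\Gamma$, and its parts are again $\CB(r)$ \cite[Lemma 3.20]{DS}. We
do not know whether the second fact has a combinatorial counterpart.

\begin{question}
For a simple $\MCB(r)$ matroid, can the partition in Proposition
\ref{prop:partition} be chosen so that the restriction to each part is $\MCB(r)$?
\end{question}

\end{document}
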